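# Constraints on electromagnetic form factors of MeV dark matter from the Cosmic Microwave Background without a model of reheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dark matter with a magnetic dipole, electric dipole, anapole or Rayleigh coupling to photons. The plasma that created the cosmic neutrinos must also have created such particles. We turn this into an analytic lower bound on their abundance, valid for any time dependence of the energy release that heated the plasma. No reheating temperature is assumed, and the cosmological inputs are $N_{\rm eff}\ge2.58$ and $\Omega_ch^2\le0.126$. We obtain limits for masses of 1–20 MeV. At 2.5 MeV they are $\mu<6.3\times10^{-12}\mu_B$, ${\cal D}<1.8\times10^{-22}\,e$ cm, $g_A<2.0\times10^{-7}\,{\rm GeV}^{-2}$ and $g_4/\Lambda_4^2<4.2\times10^{-8}\,{\rm GeV}^{-2}$. These are 4 to 13 orders of magnitude below the CMB limits of Lambiase, Mohanty, Nautiyal and Rao. Between 1 and 10 MeV the two dipole limits also improve on the leading bound, from SN1987A, by factors of about 8 to 50.

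## I. Introduction

A neutral dark matter particle can still couple to the photon through operators of dimension five and six [1]. Lambiase, Mohanty, Nautiyal and Rao [2] constrained four such operators from the energy that annihilation injects at recombination. After marginalizing over the mass they found, at 95% C.L.,

$$
\begin{aligned}
\mu&<2.959\times10^{-7}\mu_B, & {\cal D}&<7.978\times10^{-9}\,e\,{\rm cm},\\
g_A&<7.163\times10^{3}\,{\rm GeV}^{-2}, & g_4/\Lambda_4^2&<1.085\times10^{-2}\,{\rm GeV}^{-2}.
\end{aligned}\tag{1}
$$

Accelerators [3], direct detection [4] and stars [5] give stronger limits. At MeV masses the best of these comes from the cooling of SN1987A [5,6].

The same operators produce dark matter by freeze-in [7]. Chang, Essig and Reinert [8] computed the dipole moments that give the observed density, and noted that larger ones overproduce it. Related calculations exist for the anapole [6], the Rayleigh operator [9] and dipoles during reheating [10]. Each requires a reheating temperature and a reheating model as input. For other particles, "irreducible" abundances have been obtained by setting this temperature to 5–6 MeV [11]. That value comes from neutrino thermalization in a particular model, a massive field decaying at a constant rate [12,13].

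We borrow the idea of an irreducible abundance and remove its dependence on that model. A lower limit on the peak temperature would not be enough, because a hot phase can be brief and its products can be diluted. We show that the measured neutrino density controls the temperature, the duration and the dilution together.

Section II fixes the operators. Section III derives two inequalities for the thermal history and gives the production rates. The limits are obtained in Section IV and compared with other probes in Section V. Section VI concludes.

## II. Electromagnetic couplings of dark matter

We take one operator at a time:

$$
\frac{\mu}{2}\bar\chi\sigma^{\mu\nu}\chi F_{\mu\nu},\qquad
\frac{i{\cal D}}{2}\bar\chi\sigma^{\mu\nu}\gamma_5\chi F_{\mu\nu},\qquad
\frac{g_A}{2}\bar\chi\gamma^\mu\gamma_5\chi\,\partial^\nu F_{\mu\nu},\qquad
g_R\,\phi^*\phi F_{\mu\nu}F^{\mu\nu}.\tag{2}
$$

The fermion is Dirac for the dipoles and Majorana for the anapole. These normalizations reproduce the fermionic annihilation cross sections of Ref. [2]. The scalar is complex, and $g_R=g_4/\Lambda_4^2$. The particle has mass $m$, is stable, and has no other annihilation channel. The operators need to be pointlike only up to about 100 MeV.

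With $\beta=\sqrt{1-4m^2/s}$ and massless electrons, the $e^+e^-$ pair production cross sections are [3,8]

$$
\sigma_\mu=\frac{\alpha\mu^2}{6}\beta\Big(1+\frac{8m^2}{s}\Big),\qquad
\sigma_{\cal D}=\frac{\alpha{\cal D}^2}{6}\beta^3,\qquad
\sigma_A=\frac{\alpha g_A^2}{6}s\beta^3.\tag{3}
$$

The last includes a factor $1/2$ for identical particles. For $\gamma\gamma\to\phi\phi^*$ the two equal-helicity amplitudes have modulus $2g_Rs$ and the others vanish, so

$$
\sigma_R=\frac{g_R^2\,s\beta}{8\pi}.\tag{4}
$$

## III. Thermal history of the universe with arbitrary heating

The expanding universe contains an $e^\pm\gamma$ plasma at temperature $T$, neutrinos, and an unspecified component $X$. We assume the following.

(i) $X$ has $\rho_X\ge0$ and $-\rho_X\le p_X\le\rho_X/3$. It heats the plasma at an arbitrary, time-dependent rate and is gone before $e^\pm$ annihilation.

(ii) Neutrinos receive energy only from the plasma, through the weak interaction, so $T_\nu\le T$. Nothing else contributes to $N_{\rm eff}$.

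This covers any number of decaying species, time-dependent decay widths and late vacuum domination. The function $T(t)$ need not be monotonic.

We use the standard momentum-averaged description of neutrino decoupling [14], with a common neutrino temperature and massless electrons. The energy density $\rho_\nu=7\pi^2T_\nu^4/40$ obeys $\dot\rho_\nu+4H\rho_\nu=Q$, where

$$
Q=\frac{128\,C\,G_F^2}{\pi^5}\Big[T^9-T_\nu^9+\frac74T^4T_\nu^4(T-T_\nu)\Big],\qquad
C=\sum_{\rm flavours}(g_L^2+g_R^2)=0.84.\tag{5}
$$

Our limits use Eq. (5) only as an upper bound on $Q$. Fermi statistics and the electron mass both lower the rate [14]. Muons and pions are negligible, since we shall need only $T<6.2$ MeV.

Energy conservation gives $d(a^4\rho_{\rm tot})/d\ln a=a^4(\rho_X-3p_X)\ge0$. We define a clock $\Theta\propto1/a$ by requiring $\rho_{\rm tot}=\frac{43}{4}\frac{\pi^2}{30}\Theta^4$ once $X$ is gone, and set

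$$
x_\gamma=\frac{T^4}{\Theta^4},\qquad x_\nu=\frac{T_\nu^4}{\Theta^4},\qquad x=\frac{22x_\gamma+21x_\nu}{43}.
$$

At all earlier times the Friedmann equation then gives

$$
x_\nu\le x\le1,\qquad \sqrt{x}\,\kappa\Theta^2\le H\le\kappa\Theta^2,\tag{6}
$$

where $\kappa=\sqrt{43\pi^2/360}/M_{\rm Pl}=4.458\times10^{-22}\,{\rm MeV}^{-1}$ and $M_{\rm Pl}$ is the reduced Planck mass.

Our observational inputs are

$$
N_{\rm eff}\ge2.58,\qquad\Omega_ch^2\le0.126.\tag{7}
$$

The first is the 95% limit from Planck and DESI [13]. A fit that assumes no reheating model, and ties helium to its measured abundance, gives the same lower end: $N_{\rm eff}=2.99^{+0.43}_{-0.40}$ at 95% [15]. The second input lies 5% above the Planck value [15], to allow for its correlation with $N_{\rm eff}$.

We identify the final ratio $r_f=x_\nu/x_\gamma$ with $N_{\rm eff}/3.044$, which is more conservative than $N_{\rm eff}/3$. Since $x=1$ at the end,

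$$
1-x_{\nu f}=\frac{22(1-r_f)}{22+21r_f}\le0.0843,\qquad x_{\gamma f}\le1.081.\tag{8}
$$

We now bound the speed of neutrino thermalization. Let $u=T_\nu/T$, $r=u^4$ and $\epsilon=1-r$. Equation (5) becomes

$$
\dot x_\nu=\Gamma_0\Theta^5\,x_\gamma^{5/4}\psi\,(x_\gamma-x_\nu),\qquad
\psi=1+r+\frac{u^8+\frac74u^4}{1+u+u^2+u^3},\tag{9}
$$

with $\Gamma_0=5120\,CG_F^2/(7\pi^7)=2.767\times10^{-23}\,{\rm MeV}^{-4}$.

The denominator in $\psi$ is at least $4u^{3/2}$ by the arithmetic–geometric mean inequality. Also $r^{5/8}\le1-\frac58\epsilon$. Therefore

$$
\psi\le1+r+\frac{r^{5/8}(4r+7)}{16}\le2.688-1.679\,\epsilon+0.157\,\epsilon^2 .
$$

The binomial series, whose omitted terms are all positive, gives

$$
\frac{11}{4}\Big(1-\frac{21}{43}\epsilon\Big)^{5/4}\ge2.75-1.679\,\epsilon+0.102\,\epsilon^2 .
$$

The second polynomial exceeds the first for $0\le\epsilon\le1$. Because $x=x_\gamma(1-\frac{21}{43}\epsilon)$, it follows that $x_\gamma^{5/4}\psi\le\frac{11}{4}x^{5/4}$.

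Introduce the variable

$$
\tau=\Big(\frac{\Theta}{\Theta_D}\Big)^3,\qquad
\Theta_D=\Big(\frac{12\kappa}{11\Gamma_0}\Big)^{1/3}=2.60\ {\rm MeV},
$$

which decreases with time as $\dot\tau=-3H\tau$. The lower bound on $H$ in Eq. (6) gives

$$
-\frac{dx_\nu}{d\tau}\le x^{3/4}(x_\gamma-x_\nu)\le x_\gamma-x_\nu\le\frac{43}{22}(1-x_\nu).\tag{10}
$$

The heating rate does not appear in these inequalities. Integrating the last one from $\tau=0$ and using Eq. (8) gives a floor on the temperature:

$$
x_\gamma(\tau)\ge x_\nu(\tau)\ge1-0.0843\,e^{43\tau/22}.\tag{11}
$$

Take $\tau_1=0.82^3=0.5514$. Then $x_\nu(\tau_1)\ge0.752$. Since the floor is concave,

$$
x_\gamma\ge0.915-0.3\,\tau\qquad(0\le\tau\le\tau_1).\tag{12}
$$

The middle bound in Eq. (10) can be written $-d(x_\nu e^{-\tau})/d\tau\le x_\gamma e^{-\tau}$. With $x_\nu(8)\le1$, it gives a sum rule for earlier times:

$$
\int_{\tau_1}^{8}x_\gamma\,e^{-\tau}d\tau\ge0.752\,e^{-\tau_1}-e^{-8}\ge0.4329.\tag{13}
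$$

Every history that satisfies (i), (ii) and Eq. (7) obeys Eqs. (12) and (13).

Next we need the number $\gamma(T)$ of dark matter pairs produced per unit volume and time. For Boltzmann statistics it is [16]

$$
\gamma_B=\frac{T}{8\pi^4}\int ds\,s^{3/2}\sigma\,K_1(\sqrt s/T)
=\frac{m^2T^2K_1^2(y)}{2\pi^4}\Big\langle\frac{s\sigma}{\beta}\Big\rangle,\qquad y=\frac mT,\tag{14}
$$

with an extra factor $1/2$ for two photons. In the second form $s=2m^2+2p_1\!\cdot p_2$, and each final momentum is averaged with weight $e^{-E/T}d^3p/E$. Writing $R=K_2(y)/K_1(y)$, one has

$$
\langle p_1\!\cdot p_2\rangle=m^2R^2,\qquad
\langle(p_1\!\cdot p_2)^2\rangle=m^4+6m^3TR+12m^2T^2R^2 .
$$

Two properties of the rate will be used.

*Convexity.* If $s\sigma$ is nondecreasing, it is a positive superposition of step functions $\theta(s-s_0)$. Each step contributes to $\gamma_B$ a positive multiple of $T^2K_2(\xi)$, with $\xi=\sqrt{s_0}/T$. The derivative of this with respect to $T^4$ is $\xi^3K_3(\xi)/4s_0$, which is positive and grows with $T$. Hence $\gamma_B$ is an increasing, convex function of $T^4$. This applies to every term below.

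*Fermi statistics.* Suppose $\sigma/s^p$ is nondecreasing. At fixed angle, each electron energy is integrated with weight $E^{2+p}e^{-E/T}$ against two increasing functions, $\sigma/s^p$ and $(1+e^{-E/T})^{-1}$. Chebyshev's integral inequality, applied to each energy in turn, gives $\gamma\ge\eta(3+p)^2\gamma_B$. Here $\eta$ is the Dirichlet eta function, with $\eta(2)^2=0.676$, $\eta(3)^2=0.813$ and $\eta(4)^2=0.897$.

We write the resulting lower bounds in terms of $A=\frac12y^2K_2(y)$ and $B=\frac12y^2K_1(y)$.

### A. Anapole moment

Here $p=1$, and

$$
\gamma_A=0.89\,\frac{16\alpha g_A^2T^8}{\pi^4}F_A,\qquad F_A=A^2+\frac y2AB.\tag{15}
$$

### B. Electric dipole moment

Here $p=0$, and

$$
\gamma_{\cal D}=0.81\,\frac{2\alpha{\cal D}^2T^6}{3\pi^4}F_{\cal D},\qquad F_{\cal D}=A^2-B^2.\tag{16}
$$

### C. Magnetic dipole moment

We split $\beta(1+8m^2/s)=\frac12(3\beta-\beta^3)+6m^2\beta/s$. The first piece has $p=0$ and contributes $A^2+2B^2$. The second has $p=-1$ and contributes $3B^2$. Including their statistical factors,

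$$
\gamma_\mu=0.81\,\frac{2\alpha\mu^2T^6}{3\pi^4}F_\mu,\qquad F_\mu=A^2+\frac92B^2.\tag{17}
$$

### D. Rayleigh coupling

Bose statistics only increase the rate, so we may use

$$
\gamma_R=\frac{6g_R^2T^8}{\pi^5}F_R,\qquad F_R=F_A+\frac{y^2}{6}(A^2+B^2).\tag{18}
$$

## IV. CMB constraints on the form factors

Let $n$ count particles and antiparticles, and let $Y=n/\Theta^3$. Entropy conservation through $e^\pm$ annihilation gives $\Theta_0^3=\frac4{11}T_0^3\,x_{\gamma f}^{-3/4}$ today. Equations (7) and (8) therefore require

$$
Y_0\le Y_{\max}=\frac{2.3\ {\rm eV}}{m}.\tag{19}
$$

Put $v=\Theta/\Theta_D=\tau^{1/3}$. By the upper bound on $H$ in Eq. (6), the yield produced by the plasma is

$$
U=\int\frac{2\gamma}{\Theta^3}\,dt\ \ge\ \frac{2}{\kappa\Theta_D^5}\int\gamma(T)\,\frac{dv}{v^6}.\tag{20}
$$

We do not know $T(v)$, but the rates (15)–(18) are convex in $T^4$. For a positive measure $d\nu$ of total mass $M$, Jensen's inequality gives

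$$
\int\gamma(T)\,d\nu\ge M\gamma(\bar T),\qquad\bar T^4=\frac1M\int T^4d\nu.
$$

We apply it on three adjacent intervals.

On $0.82\le v\le2$ we use $3\tau^{4/3}e^{-\tau}\le1.1606$, the maximum being at $\tau=4/3$. This gives

$$
\frac{dv}{v^6}=\frac{d\tau}{3\tau^{8/3}}\ \ge\ d\nu\equiv\frac{\tau^{-4/3}e^{-\tau}d\tau}{1.1606}.
$$

The numerator integrates to $\Gamma(-\frac13,\tau_1)-\Gamma(-\frac13,8)=0.5051$. Since $T^4=\Theta_D^4\tau^{4/3}x_\gamma$, the sum rule (13) gives $\bar T^4/\Theta_D^4\ge0.4329/0.5051$.

On an interval $[a,b]$ with $b\le0.82$ we take $d\nu=dv/v^6$. Equation (12) gives

$$
M=\frac{a^{-5}-b^{-5}}{5},\qquad
M\frac{\bar T^4}{\Theta_D^4}\ge0.915\Big(\frac1a-\frac1b\Big)-0.15\,(b^2-a^2).
$$

Table I lists the results. There $T_j\le\bar T$, and $w_j=M_jT_j^6/\Theta_D^5$ is rounded down.

**Table I.** The three intervals.

| $j$ | range of $v$ | $M_j$ | lower bound on $\bar T^4/\Theta_D^4$ | $T_j$ (MeV) | $w_j$ (MeV) |
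|---|---|---|---|---|---|
| 1 | 0.82–2 | 0.435 | 0.857 | 5/2 | 0.89 |
| 2 | 0.59–0.82 | 2.258 | 0.171 | 5/3 | 0.40 |
| 3 | 0.32–0.59 | 56.8 | 0.0223 | 1 | 0.47 |

Adding the three contributions gives our central result. For every allowed history,

$$
\boxed{\,U\ge\frac2\kappa\sum_{j=1}^3w_j\,\frac{\gamma(T_j)}{T_j^6}\,}\tag{21}
$$

An initial population, plasmon decay or direct production from $X$ can only add to the abundance. We show below that annihilation is negligible, so $U\le Y_{\max}$. With $m$, $T_j$ and $w_j$ in MeV, this reads

$$
\begin{aligned}
\mu&<\frac{1.202\times10^{-11}\mu_B}{\sqrt{mS_\mu}}, &
{\cal D}&<\frac{2.32\times10^{-22}\,e\,{\rm cm}}{\sqrt{mS_{\cal D}}},\\
g_A&<\frac{6.94\times10^{-7}\,{\rm GeV}^{-2}}{\sqrt{mS_A}}, &
g_R&<\frac{1.617\times10^{-7}\,{\rm GeV}^{-2}}{\sqrt{mS_R}}.
\end{aligned}\tag{22}
$$

Here $S=\sum_jw_jF(m/T_j)$ for the dipoles and $S=\sum_jw_jT_j^2F(m/T_j)$ for the other two operators. At $m=2.5$ MeV, for example, $(S_\mu,S_{\cal D},S_A,S_R)=(1.48,\,0.683,\,5.12,\,6.13)$. Table II gives the limits.

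**Table II.** Upper limits from Eq. (22), rounded up.

| $m$ (MeV) | $\mu/\mu_B$ | ${\cal D}$ ($e$ cm) | $g_A$ (GeV$^{-2}$) | $g_4/\Lambda_4^2$ (GeV$^{-2}$) |
|---|---|---|---|---|
| 1 | $8.8\times10^{-12}$ | $2.0\times10^{-22}$ | $2.7\times10^{-7}$ | $6.2\times10^{-8}$ |
| 2.5 | $6.3\times10^{-12}$ | $1.8\times10^{-22}$ | $2.0\times10^{-7}$ | $4.2\times10^{-8}$ |
| 5 | $6.8\times10^{-12}$ | $2.5\times10^{-22}$ | $2.1\times10^{-7}$ | $3.7\times10^{-8}$ |
| 10 | $1.6\times10^{-11}$ | $8.0\times10^{-22}$ | $4.3\times10^{-7}$ | $6.1\times10^{-8}$ |
| 15 | $5.6\times10^{-11}$ | $3.5\times10^{-21}$ | $1.4\times10^{-6}$ | $1.6\times10^{-7}$ |
| 20 | $2.4\times10^{-10}$ | $1.8\times10^{-20}$ | $5.4\times10^{-6}$ | $5.5\times10^{-7}$ |

**Annihilation.** We must check that a larger coupling cannot escape by annihilating the excess. The Boltzmann equation gives $\dot n+3Hn\ge2\gamma-Kn^2$. The inverse reactions of Eqs. (3) and (4), together with $s\le4E_1E_2$, bound $K$ by

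$$
\frac{\alpha\mu^2}{2},\qquad\frac{\alpha{\cal D}^2}{6},\qquad\frac83\alpha g_A^2\bar E^2,\qquad\frac{g_R^2\bar E^2}{\pi},\tag{23}
$$

respectively. We take the mean energy to obey $\bar E\le m+5\Theta$. This holds for particles made by the plasma, since $T\le1.19\,\Theta$, and for any colder population.

Let $L=\int K\Theta^3dt$, so that $\dot Y\ge\dot U-\dot LY^2$. The function $Y_*=U/(1+UL)$ starts at zero and satisfies $\dot Y_*\le\dot U-\dot LY_*^2$. Hence $Y\ge Y_*$, and Eq. (19) implies

$$
U\le\frac{Y_{\max}}{1-LY_{\max}}\qquad\text{if }LY_{\max}<1.\tag{24}
$$

Because $d(1/Y)/dt\le\dot L$, the right-hand side also bounds $Y$ throughout the period considered. Pauli blocking and the back-reaction of the dark matter on the plasma are then negligible.

First start the integrals at $\tau_1$, where $\Theta=2.13$ MeV. From then on $H\ge\sqrt{0.75}\,\kappa\Theta^2$, so $L\le(2.5\ {\rm MeV})K/\kappa$, with $K$ evaluated at $\bar E=m+11$ MeV. Thus $LY_{\max}\le\frac12$ whenever $K/m\le3.8\times10^{-8}\,{\rm GeV}^{-3}$. With $m$ in MeV, this holds for couplings below

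$$
\begin{aligned}
\mu_+&=3.4\times10^{-7}\sqrt m\ \mu_B, &
{\cal D}_+&=1.1\times10^{-17}\sqrt m\ e\,{\rm cm},\\
g_{A+}&=\frac{0.044\sqrt m}{m+11}\,{\rm GeV}^{-2}, &
g_{R+}&=\frac{0.0109\sqrt m}{m+11}\,{\rm GeV}^{-2}.
\end{aligned}\tag{25}
$$

For such couplings, the terms $j=2,3$ of Eq. (21) cannot exceed $2Y_{\max}$. For masses of 1–20 MeV this forces each coupling below $0.08$ of its value in Eq. (25). The worst case is the anapole at 20 MeV, where the ratio is $0.07$.

Now start at $\tau=8$. Since $H$ never increases, $H\ge H(\tau_1)$ on the added interval. This gives $L\le(14\ {\rm MeV})K/\kappa$ with $\bar E=m+26$ MeV, at most 32 times the previous bound. Therefore $LY_{\max}<0.11$.

Equation (24) then gives Eq. (22) up to a factor 1.06, which puts each coupling below $10^{-3}$ of Eq. (25). A last application gives $LY_{\max}<2\times10^{-5}$. All couplings between Eq. (22) and Eq. (25) are thus excluded, whether or not the particle is all of the dark matter. Larger couplings fall under the existing limits recalled in Section V.

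**Sharpness.** Let $X$ convert suddenly into plasma at $\tau_i=1.51$, with no radiation present before. Afterwards $x=1$. Since $\psi\ge1+\frac{23}{16}r\ge(1+\frac{21}{22}r)^{5/4}$, we have $x_\gamma^{5/4}\psi\ge(43/22)^{5/4}$. Equation (9) gives $1-x_\nu\le e^{-1.64(\tau_i-\tau)}$, so this history has $N_{\rm eff}\ge2.58$.

Using $x_\gamma=1+\frac{21}{22}(1-x_\nu)$, one finds

$$
\int x_\gamma^2\,\Theta^2d\Theta\le16.8\ {\rm MeV}^3,\qquad\int x_\gamma^{3/2}d\Theta\le4.9\ {\rm MeV}.
$$

The second follows from the first by the Chebyshev and Jensen inequalities. As $m\to0$ these integrals take the place of our values $S=7.14$ and $S=1.76$. For light particles, no argument based on the same assumptions and reactions can improve Eq. (22) by more than a factor of about 1.7.

## V. Comparison with other constraints

### A. Dipole and anapole moments

The limits (1) are marginalized over the mass, so a comparison at fixed mass is also useful. Planck gives $p_{\rm ann}=fK/m<2.74\times10^{-11}\,{\rm GeV}^{-3}$ [15], where $f$ is the fraction of energy deposited. For a symmetric population forming all of the dark matter, as in Ref. [2], this means

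$$
\mu<9.3\times10^{-9}\mu_B\,\sqrt{\frac{m}{f\,{\rm MeV}}}.
$$

This lies far below $\mu_+$, so no gap is left. Between 1 and 10 MeV, Table II is three orders of magnitude stronger even for $f=1$.

The electron recoil limits [4] quoted in Ref. [2] range from $6.6\times10^{-18}$ to $3.9\times10^{-20}\,e$ cm, which is below ${\cal D}_+$. For $m\le10$ MeV our limit corresponds to a reference electron cross section $\bar\sigma_e\le4{\cal D}^2/\alpha\lesssim3\times10^{-41}\,{\rm cm}^2$. This is also beyond the reach of recent CCD searches [17].

SN1987A requires the scale of the dipole operators to exceed approximately $10^7$ GeV [5]. Equivalently, $\mu\lesssim3.4\times10^{-10}\mu_B$ and ${\cal D}\lesssim6.5\times10^{-21}\,e$ cm. Table III shows the improvement.

**Table III.** Approximate ratio of the SN1987A limit to ours.

| $m$ (MeV) | 1 | 2.5 | 5 | 10 | 15 |
|---|---|---|---|---|---|
| magnetic dipole | 40 | 50 | 50 | 20 | 6 |
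| electric dipole | 30 | 35 | 25 | 8 | 2 |

For the anapole, BaBar and LEP exclude pointlike couplings above $g_{A+}$ [3,6]. The supernova limit is quoted as $1.3\times10^{-7}\,{\rm GeV}^{-2}$ [5,6]. Ours comes within a factor of about two of it between 1 and 5 MeV. It does not surpass that limit, but it is independent of supernova modelling.

Freeze-in curves drawn for a chosen reheating temperature [6,8,9] generally lie below Table II. They apply to the history chosen for them, whereas Table II applies to all the histories of Section III.

### B. Rayleigh coupling of scalar dark matter

At recombination $K=g_R^2m^2/\pi$, so energy injection gives

$$
g_R<2.9\times10^{-4}\,{\rm GeV}^{-2}\sqrt{\frac{{\rm MeV}}{fm}}.
$$

For $m\ge1$ MeV this is below $g_{R+}$ provided $f>0.11$, which holds for MeV photons [18]. Between 1 and 10 MeV, Table II improves on it by more than three orders of magnitude. Our limit corresponds to $g_R^{-1/2}\gtrsim4$–5 TeV, of the same order as the supernova estimate for a quadratically coupled scalar [19].

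## VI. Conclusions

The neutrino density measured by the CMB implies a floor on the plasma temperature, Eq. (11), and a sum rule for its earlier values, Eq. (13). Pair production rates are convex in $T^4$, so these two statements bound the dark matter abundance from below for any heating history. The resulting inequality (21) applies to any pair production rate that is increasing and convex in $T^4$.

For masses of 1–20 MeV this improves all four CMB limits of Ref. [2]. For the two dipole moments between 1 and about 15 MeV it gives, to our knowledge, the strongest limits that do not presuppose a reheating model. For the anapole and Rayleigh couplings it only reaches the level of the supernova bounds. We claim no improvement above 20 MeV.

The limits can be evaded if the neutrinos were heated directly, if dark radiation makes up for missing neutrinos, or if the dark matter annihilates into a hidden sector. A component stiffer than radiation only weakens them: if it raises the upper bound on $H$ in Eq. (6) by a factor $k$, the limits grow by $\sqrt k$.

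## References

[1] M. Pospelov and T. ter Veldhuis, Phys. Lett. B 480, 181 (2000); K. Sigurdson et al., Phys. Rev. D 70, 083501 (2004); C. M. Ho and R. J. Scherrer, Phys. Lett. B 722, 341 (2013); B. J. Kavanagh, P. Panci and R. Ziegler, arXiv:1810.00033.

[2] G. Lambiase, S. Mohanty, A. Nautiyal and S. Rao, arXiv:2102.04840.

[3] X. Chu, J. Pradler and L. Semmelrock, arXiv:1811.04095.

[4] R. Catena, T. Emken, N. Spaldin and W. Tarantino, arXiv:1912.08204; A. Ibarra, M. Reichard and G. Tomar, arXiv:2408.15760.

[5] X. Chu, J.-L. Kuo, J. Pradler and L. Semmelrock, arXiv:1908.00553.

[6] D. K. Adams, J. Barron and M. H. McDuffie, arXiv:2610.20751.

[7] L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120.

[8] J. H. Chang, R. Essig and A. Reinert, arXiv:1911.03389.

[9] P. Cox, M. J. Dolan and F. J. Hiskens, "Photonic Freeze-In", arXiv:2412.17308.

[10] S. Jahedi, arXiv:2607.01390.

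[11] K. Langhoff, N. J. Outmezguine and N. L. Rodd, arXiv:2209.06216; E. Iles, S. Heeba and K. Schutz, arXiv:2407.21096; A. Caputo, J. Park and S. Yun, arXiv:2511.15785.

[12] M. Kawasaki, K. Kohri and N. Sugiyama, astro-ph/0002127; P. F. de Salas et al., arXiv:1511.00672.

[13] N. Barbieri et al., arXiv:2501.01369.

[14] M. Escudero, arXiv:1812.05605 and arXiv:2001.04466.

[15] N. Aghanim et al. (Planck), arXiv:1807.06209.

[16] P. Gondolo and G. Gelmini, Nucl. Phys. B 360, 145 (1991).

[17] K. Aggarwal et al. (DAMIC-M), arXiv:2503.14617 and arXiv:2607.09352.

[18] T. R. Slatyer, arXiv:1506.03811.

[19] K. A. Olive and M. Pospelov, arXiv:0709.3825.
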